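\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Random tournaments, one cut at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a tournament on a graph, the vertices are teams and the edges are
matches. Theorems of Landau (1953), Moon (1963) and Hakimi (1965)
describe the possible scores and mean scores by linear inequalities.
Using zonotopal tilings, Kolesnik and Sanchez (2020) proved that
prescribed mean scores never require more than a forest of random
matches, and that integer scores require none.

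We obtain all of these results from one induction. Take the inequality
with the least slack, and settle the matches across the corresponding
cut in any way that uses up the slack. The two sides can then be
completed independently. Each cut needs at most one random match, which
gives the forest. The proof is finite and relies on no earlier theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

Consider a graph $G=(V,E)$ whose $n$ vertices are teams and whose edges
are the matches to be played. Choosing a winner for every match gives a
{\it tournament} on $G$. Its {\it score sequence} records how many
matches each team has won. For the complete graph, the possible score
sequences were determined by Landau \cite{L53}.

\begin{thm}[Landau's Theorem]\label{T_landau}
A vector in $\Z^n$ is a score sequence on $K_n$ exactly when any $k$ of
its entries sum to at least $\binom k2$, with equality for $k=n$.
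\end{thm}

Reid and Santana \cite{RS15} review the many proofs. The extension to
arbitrary graphs is due to Hakimi \cite{H65}. In another direction, Moon
\cite{M63} allowed the matches to be decided by chance.

\begin{defn}
A {\it random tournament} on $G$ assigns to each edge $ij$ two win
probabilities $p_{ij},p_{ji}\ge0$ with $p_{ij}+p_{ji}=1$. Its
{\it mean score sequence} $x$ has entries
\[
x_i=\sum_{j:\,ij\in E}p_{ij}.
\]
The edge $ij$ is {\it random} if $0<p_{ij}<1$. A random tournament with
no random edges is identified with a tournament.
\end{defn}

\begin{thm}[Moon's Theorem]\label{T_moon}
A vector in $\R^n$ is a mean score sequence on $K_n$ exactly when any
$k$ of its entries sum to at least $\binom k2$, with equality for $k=n$.
\end{thm}

Kolesnik and Sanchez \cite{KS20} proved both theorems for every graph,
together with a refinement, their main result, which confines the random
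edges to a forest (Theorem~\ref{T_forest} below). They use the
hyperplane description of the graphic zonotope, its tiling by
parallelepipeds, and mixed subdivisions.

The simplest alternative that we know of combines three standard
arguments. First, one shows that the inequalities can be realized. For
integer scores this is done by reversing paths, see e.g.\ \cite{F11}, or
by Hall's Theorem \cite{BS79}. For real scores one uses network flows
\cite{M63} or a compactness argument \cite{BS77,T16}. Second, one shifts
probability around cycles of random edges until no such cycle remains,
as in \cite[Chapter~11]{AMO93}. Third, one notes that a leaf of the
resulting forest has a non-integer score. The last two steps are short,
but they only modify a realization that has already been found.

In this note a single construction replaces all three steps. It goes
directly from the inequalities to the final tournament, and assigns each
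probability once. There are no paths to reverse, cycles to cancel or
limits to take, and the verification consists of two one-line
inequalities.

The closest earlier arguments are the proofs of Landau's Theorem by
Mahmoodian \cite{M78} and Thomassen \cite{T81}, and the proof of Hall's
Theorem by Halmos and Vaughan \cite{HV50}. We take from them the idea of
splitting the problem in two. Those proofs split when some inequality is
tight, and need a second argument when none is. Our observation, which
we have not seen elsewhere, is that one can always split at an
inequality of {\it least} slack, whether or not it is tight. This
removes the second case, works equally for real and integer scores, and
produces the forest along the way.

All graphs below are finite and simple, with at least one vertex.

\section{A recursive proof of Moon's Theorem}\label{S_moon}

For disjoint $S,T\subseteq V$, let $\phi(S)$ count the edges inside $S$
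and let $\phi(S,T)$ count the edges between $S$ and $T$. Given
$x\in\R^V$, the {\it surplus} of $S$ is
\[
\sigma(S)=\sum_{i\in S}x_i-\phi(S).
\]
Since $\phi(S\cup T)=\phi(S)+\phi(T)+\phi(S,T)$, we have
\begin{equation}\label{E_union}
\sigma(S\cup T)=\sigma(S)+\sigma(T)-\phi(S,T).
\end{equation}
Once the edges between $S$ and $T$ have been given probabilities, we
write $p(S,T)$ for the sum of $p_{ij}$ over the edges $ij$ with $i\in S$
and $j\in T$. This is the expected number of wins by $S$ against $T$.

\begin{thm}[Generalized Moon's Theorem]\label{T_general}
A vector $x\in\R^V$ is a mean score sequence on $G$ exactly when
\begin{equation}\label{E_cond}
\sigma(V)=0\quad\text{and}\quad\sigma(S)\ge0\ \text{ for all }S\subseteq V.
\end{equation}
\end{thm}

\begin{proof}
In a random tournament, each edge inside $S$ contributes $1$ to
$\sum_{i\in S}x_i$. Hence $\sigma(S)=p(S,V\setminus S)$, which gives
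\eqref{E_cond}.

For the converse we use induction on $n$. If $n=1$, then $x=0$ and there
are no matches. Otherwise, let $A$ have the least surplus among the
nonempty proper subsets of $V$, and put $t=\sigma(A)$ and
$B=V\setminus A$. By \eqref{E_union} and \eqref{E_cond}, we have
$t+\sigma(B)=\phi(A,B)$, and so $0\le t\le\phi(A,B)$. We can therefore
give probabilities to the edges between $A$ and $B$ so that
\begin{equation}\label{E_cut}
p(A,B)=t.
\end{equation}
Fix {\it any} such choice. Note that $p(B,A)=\phi(A,B)-t=\sigma(B)$.

Subtract from each $x_i$ the expected number of wins by team $i$ in
these matches. Call the resulting vector $x'$ and its surplus $\sigma'$.
Then $\sigma'(A)=\sigma'(B)=0$. For nonempty $S\subsetneq A$ and
$T\subsetneq B$, the minimality of $t$ and \eqref{E_union} give
\begin{align*}
\sigma'(S)&=\sigma(S)-p(S,B)\ge\sigma(S)-t\ge0,\\
\sigma'(T)&=\sigma(T)-p(T,A)\ge\sigma(T)-\phi(A,T)=\sigma(A\cup T)-t\ge0.
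\end{align*}
Thus the restrictions of $x'$ to $A$ and $B$ satisfy \eqref{E_cond} in
the induced subgraphs $G|_A$ and $G|_B$. By induction, they are the mean
score sequences of random tournaments on these subgraphs. Together with
the matches between $A$ and $B$, these form a random tournament on $G$
with mean score sequence $x$.
\end{proof}

\begin{remark}
For $G=K_n$ we have $\phi(S)=\binom{|S|}2$, and we recover
Theorem~\ref{T_moon}. Here the cut is found by sorting. If
$x_1\le\cdots\le x_n$, take $A=\{1,\ldots,k\}$, where $1\le k<n$
minimizes $x_1+\cdots+x_k-\binom k2$.
\end{remark}

\section{The forest refinement}\label{S_forest}

The freedom of choice in \eqref{E_cut} now yields the main result of
Kolesnik and Sanchez \cite[Theorem~5]{KS20}. They state it for the
{\it graphic zonotope} $Z_G=\sum_{ij\in E}[e_i,e_j]$, where the $e_i$
are the standard basis vectors of $\R^V$. By definition, the points of
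$Z_G$ are the sums $\sum_{ij\in E}(p_{ij}e_i+p_{ji}e_j)$ arising from
random tournaments, that is, the mean score sequences. By
Theorem~\ref{T_general}, these are the vectors that satisfy
\eqref{E_cond}.

\begin{thm}\label{T_forest}
Every $x\in Z_G$ is the mean score sequence of a random tournament on
$G$ whose random edges form a forest. If $x$ has integer entries, then
it is the score sequence of a (deterministic) tournament on $G$.
\end{thm}

In particular, we recover Hakimi's extension of Theorem~\ref{T_landau}.

\begin{corollary}[Generalized Landau's Theorem]
A vector $x\in\Z^V$ is a score sequence on $G$ exactly when it satisfies
\eqref{E_cond}.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{T_forest}]
In the induction of Section~\ref{S_moon}, always arrange \eqref{E_cut}
as follows. Of the $\phi(A,B)\ge\lceil t\rceil$ matches between $A$ and
$B$, let $A$ win $\lfloor t\rfloor$ outright. If $t\notin\Z$, let $A$
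win one more with probability $t-\lfloor t\rfloor$. Let $B$ win the
rest.

By induction, the random edges inside $A$ and inside $B$ form two
vertex-disjoint forests. At most one random edge joins them, so the
random edges of $G$ form a forest. If $x$ is integral, then so is $t$.
In that case no edge between $A$ and $B$ is random and $x'$ is integral,
so by induction no edge is random at all.
\end{proof}

\begin{remark}
For example, let $G=K_4$ and $x=(0.7,\,0.8,\,2.1,\,2.4)$. The least
surplus is $t=0.5$, attained by $A=\{1,2\}$. Put $p_{13}=0.5$ and let
$B=\{3,4\}$ win the other three matches across the cut. This leaves
$x'=(0.2,\,0.8,\,0.6,\,0.4)$, and so $p_{12}=0.2$ and $p_{34}=0.6$. The
random edges form the path $2,1,3,4$.
\end{remark}

\end{document}
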